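\documentclass[11pt]{amsart}
\usepackage{amssymb,amsfonts}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Ker}{{\rm Ker}\,}
\newcommand{\Hom}{{\rm Hom}}
\newcommand{\End}{{\rm End}}
\def\FF{{\mathbb F}}
\def\NN{{\mathbb N}}
\def\QQ{{\mathbb Q}}
\def\ZZ{{\mathbb Z}}

\begin{document}

\title[Small profinite groups and elementary equivalence]{Small Profinite Groups, Elementary Equivalence and the Prosoluble Radical}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study how much of a profinite group can be recovered from its
underlying abstract group, and from its first-order theory. We answer a
question of Helbig by constructing continuum many pairwise
non-isomorphic small profinite groups which are isomorphic as abstract
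groups, and hence elementarily equivalent. We also show that the failure
is confined to the prosoluble radical. Having a given finite group $F$
as a continuous quotient is a first-order property of profinite groups
precisely when $F$ has no non-trivial abelian normal subgroup. It
follows that every abstract isomorphism of profinite groups is
continuous modulo the radical, and that a small profinite group with
trivial radical is determined by its theory.
\end{abstract}

\maketitle

\section{Introduction and Preliminaries}

Let $G$ be a profinite group. A basic question is when $G$, with its
topology, can be recovered from the underlying abstract group. One can
ask for more, namely that $G$ be recovered from the first-order
sentences which it satisfies in the language of groups. We write
$G\equiv H$ if $G$ and $H$ satisfy the same sentences. Some hypothesis
is needed for either kind of recovery, since
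$\prod_n\ZZ/p^n\ZZ$ is abstractly isomorphic to its product with
$\ZZ_p$; see \cite{K} for the abelian case.

The group $G$ is called \emph{strongly complete} if all its subgroups of
finite index are open, and \emph{small} if it has only finitely many
open subgroups of each index. Finitely generated profinite groups are
strongly complete \cite{NS1}, and strongly complete groups are small
\cite{SW}. Jarden and Lubotzky \cite{JL} proved that $G\equiv H$ implies
$G\cong H$ when $G$ is finitely generated. Helbig
\cite[Theorem 3.11]{H} extended this to strongly complete groups, which
include all small pronilpotent groups, and he asked whether it holds for
every small group \cite[Question 3.15(ii)]{H}. The question is natural,
because a small group is determined by its continuous finite quotients.
Small groups which are not strongly complete were constructed by Nikolov
\cite[Proposition 27]{N} and by Segal \cite{S}. They show that Helbig's
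proof does not extend, but they leave his question open. We answer it,
and we find exactly which finite quotients can be read from the theory.

Our starting point is the work of D\u{a}sc\u{a}lescu, Iovanov and
N\u{a}st\u{a}sescu \cite{DIN} on the recovery of a path coalgebra from
its dual algebra. There the counterpart of strong completeness is
coreflexivity, which says that all cofinite ideals of the dual are
closed. They obtain it from factorizations of bounded length, whose
factors are chosen layer by layer
\cite[Theorem 5.2 and Proposition 5.3]{DIN}. They also show, with a
variant of an example of Radford \cite{R}, that it fails for a quiver
with growing numbers of parallel arrows \cite[Example 5.1]{DIN}. In that
quiver a single product contributes matrices of rank at most one, while
the dual algebra contains matrices of every rank.

In Section \ref{sectpath} we observe that this gap in rank can absorb
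extra arrows, so that different quivers have isomorphic dual algebras.
In Section \ref{sectsmall} we carry the argument over to groups. We
obtain $2^{\aleph_0}$ small soluble profinite groups with the same
underlying group, so the answer to Helbig's question is negative. Rank
estimates are a familiar way of producing large commutator width; what
we add is their use to change the isomorphism type.

In Section \ref{sectquot} we go in the opposite direction. By choosing
two elements layer by layer along a chief series, we describe certain
open subgroups through factorizations of bounded length. We conclude
that having a finite group $F$ as a continuous quotient is a first-order
property if and only if $F$ has no non-trivial abelian normal subgroup.
In Section \ref{sectrad} we deduce that an abstract isomorphism between
arbitrary profinite groups is continuous modulo the prosoluble radical.
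This is an analogue of Johnson's theorem \cite{J} on the uniqueness of
the norm of a semisimple Banach algebra. We also show that Helbig's
question has a positive answer for groups with trivial radical.

The use of definable sets to recover a topology is well established;
see \cite{GP} and \cite{JL}. We also recall that Bar-On and Nikolov have
proved uniqueness of the topology for some families of profinite groups
which are not strongly complete. We claim no priority for particular
cases covered by that work, which may include the Galois groups at the
end of Section \ref{sectrad}.

Throughout the paper $G\cong H$ denotes an isomorphism of topological
groups, unless we say that it is abstract. We write $G^m$ for the
subgroup generated algebraically by the $m$-th powers. For an open
normal subgroup $U$ of $G$, let $R_U/U$ be the largest soluble normal
subgroup of $G/U$. Then $G/R_U$ has no non-trivial abelian normal
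subgroup, and $R_{U'}\subseteq R_U$ if $U'\subseteq U$. The intersection
$R(G)=\bigcap_UR_U$ is the largest prosoluble closed normal subgroup of
$G$, called its \emph{prosoluble radical}. By compactness, every open
subgroup containing $R(G)$ contains some $R_U$.

Sections \ref{sectpath} and \ref{sectsmall} are elementary. In Sections
\ref{sectquot} and \ref{sectrad} we use the following results, of which
the first four depend on the classification of finite simple groups.

\begin{itemize}
\item[(F1)] If $G$ is a finitely generated profinite group and $m\geq1$,
then $G^m$ is open, and there is $c$ such that every element of $G^m$ is
a product of $c$ $m$-th powers \cite{NS2}.
\item[(F2)] There is a constant $c$ with the following property. If a
profinite group $G$ is topologically generated by a set $X$ of at most
four elements, then every element of $\overline{[G,G]}$ is a product of
$c$ commutators $[g,x]$ with $g\in G$ and $x\in X\cup X^{-1}$
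\cite[Theorem 1.6]{NS3}.
\item[(F3)] Let $S$ be a non-abelian finite simple group. Any two cosets
of ${\rm Inn}(S)$ in ${\rm Aut}(S)$ have representatives which generate
a group containing ${\rm Inn}(S)$. Indeed, an almost simple group with
socle $S$ is $2$-generated if its quotient by $S$ is \cite{DL}, and
Gasch\"utz's lemma \cite[Lemma 17.7.2]{FJ} lifts the given generators.
\item[(F4)] An element of a finite group lies in the soluble radical if
and only if any four of its conjugates generate a soluble subgroup
\cite{FGG,GGKP}.
\item[(F5)] If two profinite groups have the same continuous finite
quotients and one of them is small, then they are isomorphic
\cite[Proposition 16.10.7]{FJ}.
\end{itemize}

\section{Path coalgebras with isomorphic duals}\label{sectpath}

In this section we present the mechanism of our counterexample in its
simplest setting. Let $k$ be a field, and let $\Gamma_0$ be the quiver
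of \cite[Example 5.1]{DIN}. It has vertices $a$, $c$ and $b_n$ for
$n\geq1$, and arrows $x_{ni}:a\rightarrow b_n$ and
$y_{ni}:b_n\rightarrow c$ for $1\leq i\leq n$. Let $\Gamma_t$ be
obtained by adding $t$ arrows from $a$ to $c$. The dual algebra
$(k\Gamma_t)^*$ of the path coalgebra consists of all functions on the
set of paths, with product $(fg)(p)=\sum_{qr=p}f(q)g(r)$.

\begin{proposition}\label{proppath}
The coalgebras $k\Gamma_t$, $t\geq0$, are pairwise non-isomorphic, but
their dual algebras are all isomorphic.
\end{proposition}
\begin{proof}
A path coalgebra determines its quiver, through its grouplike and
skew-primitive elements. This proves the first assertion.

Let $A=(k\Gamma_0)^*$. For $f\in A$ denote by $Z_n(f)$ the $n\times n$
matrix with entries $f(x_{ni}y_{nj})$. We have
$$Z_n(fg)=f(a)Z_n(g)+Z_n(f)g(c)+\bigl(f(x_{ni})g(y_{nj})\bigr)_{i,j},$$
and the last term has rank at most one. Hence the functions $f$ for
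which the ranks of the $Z_n(f)$ are bounded form a subalgebra $B$.
Choose a linear complement $E$ of $B$ consisting of functions supported
on paths of length two. It has infinite dimension, since sequences of
identity matrices supported on disjoint infinite sets of indices are
independent modulo $B$.

For $f\in A$ and $z\in E$ we have $fz=f(a)z$ and $zf=f(c)z$; in
particular $E^2=0$. The same formulas hold for functions $z$ supported
on the new arrows of $\Gamma_t$. Thus
$(k\Gamma_t)^*=B\oplus(E\oplus k^t)$, and any linear isomorphism
$E\rightarrow E\oplus k^t$, together with the identity of $B$, is an
isomorphism of algebras $A\rightarrow(k\Gamma_t)^*$.
\end{proof}

\section{Small groups with the same underlying group}\label{sectsmall}

We now replace the dual algebra by a group of unitriangular matrices. To
make the group small, we put at the vertex $b_n$ a module which is
invisible in quotients of small order.

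Fix distinct primes $p$ and $\ell$. Let $L$ be the group $\ZZ_\ell$,
written multiplicatively, and let $L_s=L^{\ell^s}$. For $n\geq1$ let
$W_n=\FF_p(\zeta)$, where $\zeta$ is a primitive $\ell^n$-th root of
unity, and let a fixed generator of $L$ act on $W_n$ as multiplication
by $\zeta$. Then $L_n$ acts trivially on $W_n$, while $t-1$ is
invertible on $W_n$ for a generator $t$ of $L_{n-1}$. Let $U_n$ be an
$\FF_p$-vector space of dimension $n\dim W_n$.

Let $T=F\times L$, where $F$ is a finite group. We let $F$ act trivially
on $W_n$, and $T$ trivially on $U_n$. Let $V$ be a non-zero finite
$\FF_pT$-module on which $L_j$ acts trivially, for a given $j\geq0$. For
$n>j$ put
$$X_n=\Hom(U_n,W_n),\qquad Y_n=\Hom(W_n,V\otimes U_n),$$
$$Z_n=\Hom(U_n,V\otimes U_n)=V\otimes\End(U_n),$$
where all maps and tensor products are over $\FF_p$. Let $P_n(V)$ be the
set $X_n\times Y_n\times Z_n$ with the multiplication
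$$(x,y,z)(x',y',z')=(x+x',\,y+y',\,z+z'+yx').$$
This is a finite $p$-group of class two, on which $T$ acts by
automorphisms. We define $P(V)=\prod_{n>j}P_n(V)$.

\begin{lemma}\label{lemmanormal}
The group $L_n$ acts trivially on $P_n(V)$. If $s<n$, then the normal
closure of $L_s$ in $P_n(V)\rtimes L$ contains $P_n(V)$.
\end{lemma}
\begin{proof}
The first assertion is clear. A generator $t$ of $L_{n-1}\subseteq L_s$
acts trivially on $V$, so $t-1$ is invertible on $X_n$ and on $Y_n$.
Hence the normal closure contains these two subgroups. Their commutators
are the maps $\pm yx$, and these include all elements of $Z_n$ of rank
one. So it contains $Z_n$ too.
\end{proof}

Let $\mathcal M=\prod_{n>j}\End(U_n)$, so that
$\prod_{n>j}Z_n=V\otimes\mathcal M$. Denote by $\mathcal D$ the subspace
of sequences $(z_n)\in\mathcal M$ for which
${\rm rank}(z_n)/\dim W_n$ is bounded. The sequence $e$ of identity maps
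does not lie in $\mathcal D$.

\begin{lemma}\label{lemmasplit}
Let $\mathcal E$ be a linear complement of $\mathcal D$ in $\mathcal M$.
The following assertions hold.\\
(i) As an abstract group, $P(V)=P^0\times(V\otimes\mathcal E)$ for a
$T$-invariant subgroup $P^0$.\\
(ii) The dimension of $\mathcal E$ is $2^{\aleph_0}$.\\
(iii) There are $T$-equivariant abstract isomorphisms from $P(V)$ to
$P(V)\times V$ and to $P(V)\times V^{\NN}$.
\end{lemma}
\begin{proof}
(i) Let $x_n\in X_n$ and $y_n\in Y_n$. Each coordinate of $y_nx_n$ with
respect to a basis of $V$ is an endomorphism of $U_n$ which factors
through $W_n$. Hence $(y_nx_n)_n\in V\otimes\mathcal D$. It follows that
the triples $(x,y,z)\in P(V)$ with $z\in V\otimes\mathcal D$ form a
$T$-invariant subgroup $P^0$. The subgroup $V\otimes\mathcal E$ is
central, and it is a complement of $P^0$.

(ii) Take $2^{\aleph_0}$ infinite sets $I$ of indices with pairwise
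finite intersections. Let $e_I$ be the identity for $n\in I$ and zero
elsewhere. A non-trivial linear combination of the $e_I$ has rank
$n\dim W_n$ for infinitely many $n$, so the $e_I$ are independent modulo
$\mathcal D$. On the other hand, $|\mathcal M|=2^{\aleph_0}$.

(iii) By (ii), $\mathcal E$ is isomorphic to $\mathcal E\oplus\FF_p$ and
to $\mathcal E\oplus\FF_p^{\NN}$. Tensor with $V$ and apply (i).
\end{proof}

We can now answer Helbig's question.

\begin{theorem}\label{thsmall}
For any distinct primes $p$ and $\ell$ there exist $2^{\aleph_0}$
pairwise non-isomorphic small pro-$\{p,\ell\}$ groups which are
isomorphic as abstract groups, and so elementarily equivalent. They are
soluble of derived length three and have trivial centre. The same
abstract group also carries a profinite topology which is not small.
\end{theorem}
\begin{proof}
Take $F=1$ and $Q=\prod_{j\geq1}P(W_j)$, where
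$P(W_j)=\prod_{n>j}P_n(W_j)$. For a set $J$ of positive integers define
$$G_J=\Bigl(Q\times\prod_{j\in J}W_j\Bigr)\rtimes L.$$
We apply Lemma \ref{lemmasplit}(iii) to each factor $P(W_j)$ with
$j\in J$, and take the product of the resulting isomorphisms. This shows
that $G_J$ is abstractly isomorphic to $G_\emptyset$. In the same way
$G_\emptyset$ is abstractly isomorphic to
$(Q\times W_1^{\NN})\rtimes L$, which has infinitely many open subgroups
of index $|W_1|$.

Let $N_s$ be the closed normal subgroup of $G_J$ generated by $L_s$. By
Lemma \ref{lemmanormal} it contains the factors $P_n(W_j)$ with $n>s$.
It also contains the factors $W_j$ with $j>s$. There are finitely many
other factors, and $L_s$ acts trivially on them. Therefore
\begin{equation}\label{eqindex}
|G_J:N_s|=\ell^s\prod_{1\leq j<n\leq s}|P_n(W_j)|
\prod_{j\in J,\;j\leq s}|W_j|.
\end{equation}
An open subgroup of index $d$ contains an open normal subgroup of index
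dividing $d!$. So it contains $N_s$, where $\ell^s$ is the largest power
of $\ell$ dividing $d!$. Since $N_s$ has finite index, $G_J$ is small.

The group $L$ is a Sylow $\ell$-subgroup of $G_J$, and all such
subgroups are conjugate. Hence the indices (\ref{eqindex}) are
invariants of the profinite group $G_J$. They determine $J$, so the
$G_J$ are pairwise non-isomorphic.

The commutator subgroup of $G_J$ contains the non-abelian groups
$P_n(W_j)$ and is nilpotent of class two, so the derived length is
three. Finally, $L$ fixes no non-zero vector in any of the modules
$X_n$, $Y_n$, $Z_n$, $W_j$ occurring in $G_J$. Thus a central element
lies in $L$. It acts trivially on all the $X_n$, so it is trivial.
\end{proof}

Since Helbig's theorem applies to small pronilpotent groups, neither the
number of primes nor the Fitting length in Theorem \ref{thsmall} can be
lowered. The same construction can hide any prescribed finite quotient
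having an abelian normal subgroup.

\begin{proposition}\label{prophide}
Let $F$ be a finite group with a non-trivial abelian normal subgroup.
Then there are small profinite groups $G$ and $H$, isomorphic as
abstract groups, such that $F$ is a continuous quotient of $H$ but not
of $G$.
\end{proposition}
\begin{proof}
Let $V$ be an abelian minimal normal subgroup of $F$, of exponent $p$,
and choose $\ell$ not dividing $|F|$. Regard $V$ as a module over
$T=F\times L$, where $F$ acts by conjugation and $L$ acts trivially, and
take $j=0$. Let $H=P(V)\rtimes T$. Clearly $F$ is a continuous quotient
of $H$. By Lemma \ref{lemmanormal}, the closed normal subgroup generated
by each $L_s$ is open. So $H$ is small, as in the previous proof.

The subgroup $V$ of $F$ acts trivially on $P(V)$. Therefore
$$\Delta=\{(v\otimes e)^{-1}v\mid v\in V\}$$
is a finite normal subgroup of $H$; here $v\otimes e$ is taken in $P(V)$
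and the last factor in $F$. Let $G=H/\Delta$, a small group. A
continuous homomorphism from $G$ to a finite group of order prime to
$\ell$ is trivial on $L$. It is then trivial on $P(V)$ by Lemma
\ref{lemmanormal}, and hence on the subgroup $V$ of $F$. Its image has
order at most $|F/V|$, so $F$ is not a continuous quotient of $G$.

Choose $\mathcal E=\FF_pe\oplus\mathcal E'$ in Lemma \ref{lemmasplit},
and consider the subgroup
$$H'=\bigl(P^0\times(V\otimes\mathcal E')\bigr)\rtimes T$$
of $H$. We have $H'\cap\Delta=1$ and $H'\Delta=H$, so $G$ is abstractly
isomorphic to $H'$. Since $\mathcal E'$ and $\mathcal E$ have the same
dimension, $H'$ is abstractly isomorphic to $H$.
\end{proof}

\section{Finite quotients without abelian normal subgroups}\label{sectquot}

In this section we prove the converse of Proposition \ref{prophide}. The
main point is that two elements suffice to control the non-abelian chief
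factors, however large their multiplicities are.

Let us call a pair $(a,b)$ of elements of a finite group $N$ \emph{good}
if, for every subgroup $K$ of $N$ containing $a$ and $b$, the quotient
of $K$ by the normal closure of $\{a,b\}$ in $K$ is soluble. The image
of a good pair in a quotient of $N$ is good, as one sees by taking
inverse images of subgroups.

\begin{lemma}\label{lemmagood}
Every finite group $N$ contains a good pair.
\end{lemma}
\begin{proof}
We use induction on $|N|$, the trivial group being clear. Let $M$ be a
minimal normal subgroup of $N$, and let $a,b\in N$ lift a good pair of
$N/M$. For a subgroup $K$ containing $a$ and $b$, let $B$ be the normal
closure of $\{a,b\}$ in $K$. Then $K/B(K\cap M)$ is soluble. If $M$ is
abelian, we are done. So assume that
$M=\prod_{\omega\in\Omega}S_\omega$, with the $S_\omega$ non-abelian
simple. We will choose the lifts so that $K\cap M\subseteq B$ for every
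$K$.

The group $A=\langle a,b\rangle$ permutes $\Omega$ by conjugation, and
this action does not depend on the lifts. We first arrange that
\begin{equation}\label{eqinner}
N_A(S_\omega)\mbox{ induces all inner automorphisms of }S_\omega,
\mbox{ for every }\omega\in\Omega.
\end{equation}
Consider the quiver with vertex set $\Omega$, having for each $\omega$
an arrow $\omega\rightarrow\omega^a$ and an arrow
$\omega\rightarrow\omega^b$. Conjugation by $a$ or $b$ attaches to each
arrow an isomorphism between the corresponding simple factors. If we
replace $a$ by $am$, where $m=(m_\omega)\in M$, then the isomorphism
$S_\omega\rightarrow S_{\omega^a}$ is composed with conjugation by
$m_{\omega^a}$. The same holds for $b$. Thus the isomorphisms on all the
arrows can be changed independently by arbitrary inner automorphisms.

A connected component with $n$ vertices has $2n$ arrows. Choose a vertex
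$\omega$ and a spanning tree in it; then $n+1\geq2$ arrows lie outside
the tree. Each of these, together with paths in the tree, determines a
closed walk at $\omega$. This walk gives an automorphism of $S_\omega$
induced by an element of $N_A(S_\omega)$. By changing the isomorphism on
that arrow, we can replace this automorphism by any other element of its
coset modulo ${\rm Inn}(S_\omega)$, without affecting the other walks.
By (F3) we can therefore make two of these automorphisms generate a
group containing ${\rm Inn}(S_\omega)$. Then (\ref{eqinner}) holds at
$\omega$, and by conjugation on its whole component. Doing this in each
component, we obtain (\ref{eqinner}).

Now let $K\supseteq A$. The projection of $K\cap M$ to $S_\omega$ is
invariant under $N_A(S_\omega)$. By (\ref{eqinner}) it is either trivial
or all of $S_\omega$. Thus $K\cap M$ is a subdirect product of
non-abelian simple groups, and so it is a direct product of such groups.
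Hence $K\cap M=(B\cap M)\times C$, where $C$ is the centralizer of
$B\cap M$ in $K\cap M$. Both $B$ and $C$ are normal in $K$, and
$B\cap C=1$, so $A$ centralizes $C$. The projection of $C$ to $S_\omega$
is then fixed pointwise by $N_A(S_\omega)$, and it is trivial by
(\ref{eqinner}). Therefore $C=1$ and $K\cap M\subseteq B$.
\end{proof}

\begin{corollary}\label{corgood}
Every profinite group $N$ contains elements $a,b$ with the following
property. If $K$ is a closed subgroup containing $a$ and $b$, and $\psi$
is a continuous homomorphism from $K$ to a finite group with
$\psi(a)=\psi(b)=1$, then $\psi(K)$ is soluble.
\end{corollary}
\begin{proof}
For an open normal subgroup $U$, the pairs which are good modulo $U$
form a non-empty closed subset of $N\times N$. These sets decrease with
$U$, so they have a common element $(a,b)$. Any $\psi$ as in the
statement factors through $KU/U$ for some $U$.
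\end{proof}

Let $F$ be a finite group of order $m$. Let $\Phi$ be the free profinite
group on the letters $x,\alpha,\beta$ and $\eta_f$, $f\in F$. Define a
continuous epimorphism $\theta:\Phi\rightarrow F$ by
$$\theta(x)=\theta(\alpha)=\theta(\beta)=1,\qquad\theta(\eta_f)=f.$$
By (F1), the subgroup $\Phi^m\subseteq\Ker\theta$ is open, and its
elements are products of $c$ $m$-th powers for some $c$. Choose ordinary
group words $u_1,\ldots,u_r$ representing the cosets of $\Phi^m$ which
lie outside $\Ker\theta$. Write $\mathbf z$ for the tuple
$(\alpha,\beta,(\eta_f)_f)$, and let $\varphi_F(x,\mathbf z)$ be the
formula
$$\bigvee_{i=1}^r\;\exists y_1\ldots\exists y_c\;\;
u_i(x,\mathbf z)\,y_1^m\cdots y_c^m=1.$$
It depends only on $F$. For any choice of the parameters $\mathbf z$ in
a compact Hausdorff group, it defines a closed set, being a finite union
of projections of compact sets.

\begin{proposition}\label{propdef}
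Assume that $F$ has no non-trivial abelian normal subgroup. Let $G$ be a
profinite group and $\pi:G\rightarrow F$ a continuous epimorphism. Then
there is a tuple $\mathbf h$ in $G$ such that, for every $g\in G$, the
formula $\varphi_F(g,\mathbf h)$ holds if and only if $\pi(g)\neq1$.
\end{proposition}
\begin{proof}
Let $N=\Ker\pi$, and choose $a,b\in N$ as in Corollary \ref{corgood}.
Choose $h_f\in\pi^{-1}(f)$ for each $f\in F$, and put
$\mathbf h=(a,b,(h_f)_f)$. For $g\in G$ let
$\varepsilon_g:\Phi\rightarrow G$ be the continuous homomorphism sending
$(x,\mathbf z)$ to $(g,\mathbf h)$.

If $g\in N$, then $\pi\varepsilon_g=\theta$. For any
$y_1,\ldots,y_c\in G$ we get
$$\pi\bigl(u_i(g,\mathbf h)\,y_1^m\cdots y_c^m\bigr)=\theta(u_i)\neq1,$$
so $\varphi_F(g,\mathbf h)$ fails.

Conversely, assume that $\varphi_F(g,\mathbf h)$ fails. Every
$w\in\Phi$ outside $\Ker\theta$ has the form
$u_i\xi_1^m\cdots\xi_c^m$ with $\xi_1,\ldots,\xi_c\in\Phi$, so
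$\varepsilon_g(w)\neq1$. Thus $\Ker\varepsilon_g\subseteq\Ker\theta$.
Let $K=\varepsilon_g(\Phi)$, a closed subgroup of $G$. We obtain a
continuous epimorphism $\psi:K\rightarrow F$ with
$$\psi(g)=\psi(a)=\psi(b)=1,\qquad\psi(h_f)=f.$$
The group $\psi(K\cap N)$ is normal in $F$, and it is soluble by the
choice of $a$ and $b$. So it is trivial. For $f=\pi(g)$ we have
$h_f^{-1}g\in K\cap N$, and therefore $f=\psi(h_f)=\psi(g)=1$.
\end{proof}

We can now say exactly which finite quotients are determined by the
theory, or by the underlying group.

\begin{theorem}\label{thquot}
Let $F$ be a finite group. The following assertions are equivalent.\\
(i) $F$ has no non-trivial abelian normal subgroup.\\
(ii) There is a first-order sentence in the language of groups which
holds in a profinite group $G$ if and only if $F$ is a continuous
quotient of $G$.\\
(iii) If $G$ and $H$ are elementarily equivalent profinite groups and
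$F$ is a continuous quotient of $H$, then $F$ is a continuous quotient
of $G$.\\
(iv) If $G$ and $H$ are abstractly isomorphic small profinite groups and
$F$ is a continuous quotient of $H$, then $F$ is a continuous quotient
of $G$.
\end{theorem}
\begin{proof}
$(i)\Rightarrow(ii)$ Consider the sentence saying that, for some
$\mathbf z$, the elements $x$ for which $\varphi_F(x,\mathbf z)$ fails
form a normal subgroup with quotient isomorphic to $F$. It is
first-order because $F$ is finite. If it holds in a profinite group,
then that subgroup has closed complement, so it is open. The converse is
Proposition \ref{propdef}.\\
$(ii)\Rightarrow(iii)\Rightarrow(iv)$ is clear.\\
$(iv)\Rightarrow(i)$ is Proposition \ref{prophide}.
\end{proof}

\section{Recovering a profinite group modulo its radical}\label{sectrad}

We first apply Proposition \ref{propdef} to abstract isomorphisms. No
smallness or countability assumption is needed on the profinite groups.

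\begin{theorem}\label{thcont}
Let $H$ be a profinite group, let $G$ be a compact Hausdorff group or a
Polish group, and let $\phi:G\rightarrow H$ be an abstract isomorphism.
The following assertions hold.\\
(i) The induced map $G\rightarrow H/R(H)$ is continuous.\\
(ii) If $G$ is profinite, then $\phi(R(G))=R(H)$, and $\phi$ induces a
topological isomorphism $G/R(G)\rightarrow H/R(H)$.
\end{theorem}
\begin{proof}
(i) Let $U$ be an open normal subgroup of $H$. It is enough to show that
$\phi^{-1}(R_U)$ is open. By Proposition \ref{propdef}, applied to
$F=H/R_U$, its complement is defined in $G$ by a formula
$\varphi_F(x,\phi^{-1}(\mathbf h))$. If $G$ is compact, this complement
is closed. If $G$ is Polish, it is analytic. Then $\phi^{-1}(R_U)$ has
the Baire property, and it is not meagre since it has finite index. So
it is open by Pettis's theorem.

(ii) By the proof of (i) for $\phi$ and for $\phi^{-1}$, the map $\phi$
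matches the open normal subgroups of $G$ and of $H$ whose quotients have
no non-trivial abelian normal subgroup. Their intersections are $R(G)$
and $R(H)$. Now apply (i) in both directions.
\end{proof}

\begin{corollary}\label{corunique}
Let $H$ be a profinite group with $R(H)=1$. Then $H$ has a unique
compact Hausdorff group topology, and every abstract automorphism of $H$
is continuous. If $H$ is metrizable, it also has a unique Polish group
topology.
\end{corollary}
\begin{proof}
A continuous bijective homomorphism between compact Hausdorff groups, or
between Polish groups, is a homeomorphism.
\end{proof}

To return to elementary equivalence, we need to know that the radical is
definable. For finite groups this is a theorem of Wilson \cite{W}.

\begin{proposition}\label{proprad}
There is a first-order formula $\rho(x)$ which defines the complement of
$R(G)$ in every profinite group $G$.
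\end{proposition}
\begin{proof}
Let $c$ be the constant of (F2). For $X\subseteq G$, let $C(X)$ be the
set of products of at most $2c$ conjugates of elements of
$X\cup X^{-1}$. Let $\rho(x)$ say that there are $u,v\in C(\{x\})$, not
both trivial, each of which is a product of $c$ commutators of elements
of $C(\{u,v\})$.

Assume that $\rho(x)$ holds, and let $M$ be the closed normal subgroup
generated by $u$ and $v$. Then $M\neq1$ and $M=\overline{[M,M]}$, so $M$
is not prosoluble. Since $M$ lies in the closed normal subgroup
generated by $x$, we have $x\notin R(G)$.

Conversely, let $x\notin R(G)$. Applying (F4) in a suitable finite
quotient, we find four conjugates of $x$ generating a closed subgroup
$K_0$ which is not prosoluble. Some open subgroup of $K_0$ maps
continuously onto a non-abelian finite simple group $S$. By Zorn's lemma
and compactness, it contains a closed subgroup $K$ which is minimal
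among those mapping onto $S$. The group $S$ is perfect, and it is
$2$-generated by (F3). By minimality, $K=\overline{[K,K]}$ and $K$ is
topologically generated by two elements $u,v$. Applying (F2) to $K_0$,
we get
$$K\subseteq\overline{[K_0,K_0]}\subseteq C(\{x\}).$$
Applying it to $K$, we get that $K\subseteq C(\{u,v\})$, and that $u$
and $v$ are products of $c$ commutators of elements of $K$. Thus
$\rho(x)$ holds.
\end{proof}

\begin{theorem}\label{thelem}
Let $G$ and $H$ be elementarily equivalent profinite groups. The
following assertions hold.\\
(i) If $G/R(G)$ is small, then $G/R(G)\cong H/R(H)$.\\
(ii) If $G$ is small and $R(G)=1$, then $G\cong H$.
\end{theorem}
\begin{proof}
The continuous finite quotients of $G/R(G)$ are the quotients of those
continuous finite quotients of $G$ which have no non-trivial abelian
normal subgroup. By Theorem \ref{thquot}, they are the same as the
continuous finite quotients of $H/R(H)$. So (i) follows from (F5). In
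the situation of (ii), Proposition \ref{proprad} gives $R(H)=1$, and we
apply (i).
\end{proof}

\begin{example}
In \cite[Proposition 2]{S} there is a small profinite group, due to
Nikolov, which is not strongly complete and whose continuous finite
quotients have no abelian composition factors. Its radical is trivial,
so it is determined by its theory, although Helbig's theorem does not
apply to it. Together with Theorem \ref{thsmall}, this shows that the
small groups determined by their theories form a class strictly between
the strongly complete groups and the small groups.
\end{example}

\subsection*{An application}

We end with a consequence for absolute Galois groups. Recall that number
fields, and rational function fields $k(t)$ over any field $k$, are
Hilbertian.

\begin{corollary}
Let $G_k$ be the absolute Galois group of a Hilbertian field $k$. Then
every abstract isomorphism from $G_k$ to a profinite group is a
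homeomorphism. In particular, two number fields with abstractly
isomorphic absolute Galois groups are isomorphic, and every abstract
automorphism of $G_\QQ$ is inner.
\end{corollary}
\begin{proof}
Let $M$ be a non-trivial closed normal subgroup of $G_k$. Its fixed
field has a proper finite separable extension, and any such extension is
Hilbertian by Weissauer's theorem \cite[Theorem 13.9.1]{FJ}. A
Hilbertian field has a Galois extension with group $S_5$, so $M$ is not
prosoluble. Thus $R(G_k)=1$, and Corollary \ref{corunique} gives the
first assertion. The others follow from the Neukirch--Uchida theorem
\cite[Theorem 12.2.1]{NSW}, by which every continuous isomorphism
between absolute Galois groups of number fields is induced by an
isomorphism of their algebraic closures.
\end{proof}

\begin{thebibliography}{GGKP}

\bibitem[DL]{DL} F. Dalla Volta and A. Lucchini, Generation of almost
simple groups, J. Algebra 178 (1995), 194--223.

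\bibitem[DIN]{DIN} S. D\u{a}sc\u{a}lescu, M. C. Iovanov and
C. N\u{a}st\u{a}sescu, Quiver algebras, path coalgebras and
coreflexivity, Pacific J. Math. 262 (2013), 49--79.

\bibitem[FGG]{FGG} P. Flavell, S. Guest and R. Guralnick,
Characterizations of the solvable radical, Proc. Amer. Math. Soc. 138
(2010), 1161--1170.

\bibitem[FJ]{FJ} M. D. Fried and M. Jarden, Field Arithmetic, third
edition, Springer, 2008.

\bibitem[GP]{GP} P. Gartside and B. Peji\'c, Uniqueness of Polish group
topology, Topology Appl. 155 (2008), 992--999.

\bibitem[GGKP]{GGKP} N. Gordeev, F. Grunewald, B. Kunyavski\u{\i} and
E. Plotkin, From Thompson to Baer--Suzuki: a sharp characterization of
the solvable radical, J. Algebra 323 (2010), 2888--2904.

\bibitem[H]{H} P. Helbig, On small profinite groups, arXiv:1511.08760.

\bibitem[JL]{JL} M. Jarden and A. Lubotzky, Elementary equivalence of
profinite groups, Bull. London Math. Soc. 40 (2008), 887--896.

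\bibitem[J]{J} B. E. Johnson, The uniqueness of the (complete) norm
topology, Bull. Amer. Math. Soc. 73 (1967), 537--539.

\bibitem[K]{K} J. Kiehlmann, Classifications of countably-based abelian
profinite groups, J. Group Theory 16 (2013), 141--157.

\bibitem[NSW]{NSW} J. Neukirch, A. Schmidt and K. Wingberg, Cohomology
of Number Fields, second edition, Springer, 2008.

\bibitem[N]{N} N. Nikolov, Algebraic properties of profinite groups,
arXiv:1108.5130.

\bibitem[NS1]{NS1} N. Nikolov and D. Segal, On finitely generated
profinite groups, I: strong completeness and uniform bounds, Ann. of
Math. 165 (2007), 171--238.

\bibitem[NS2]{NS2} N. Nikolov and D. Segal, Powers in finite groups,
Groups Geom. Dyn. 5 (2011), 501--507.

\bibitem[NS3]{NS3} N. Nikolov and D. Segal, Generators and commutators
in finite groups; abstract quotients of compact groups, Invent. Math.
190 (2012), 513--602.

\bibitem[R]{R} D. E. Radford, On the structure of ideals of the dual
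algebra of a coalgebra, Trans. Amer. Math. Soc. 198 (1974), 123--137.

\bibitem[S]{S} D. Segal, Remarks on profinite groups having few open
subgroups, arXiv:1304.3893.

\bibitem[SW]{SW} M. G. Smith and J. S. Wilson, On subgroups of finite
index in compact Hausdorff groups, Arch. Math. 80 (2003), 123--129.

\bibitem[W]{W} J. S. Wilson, First-order characterization of the radical
of a finite group, J. Symbolic Logic 74 (2009), 1429--1435.

\end{thebibliography}

\end{document}
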